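\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}

\title{Cyclic covers and roots of line bundles}
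\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Javanpeykar, Loughran and Mathur.
The first says that the Shafarevich conjecture for hypersurfaces passes from
higher to lower dimension; we deduce it from two lemmas of linear algebra.
The second says that stacks of cyclic covers are proper and quasi-finite over
stacks of branch divisors, and \'etale when the degree is invertible; we prove
it without the Picard scheme or its finiteness theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a number field, only finitely many curves of a given genus $g\geq 2$ have
good reduction away from a given finite set of places. This was conjectured by
Shafarevich and proved by Faltings \cite{Faltings}. Javanpeykar, Loughran and
Mathur \cite{JLM} used cyclic covers to carry such finiteness statements from one
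class of varieties to another. Their first result is a reduction theorem for
hypersurfaces, and their main geometric result is a theorem on stacks of cyclic
covers. In this paper we give simpler proofs of both, in the generality of
\cite{JLM}.

The basic construction replaces a hypersurface $f(x)=0$ of degree $r$ by the
hypersurface
\begin{equation}\label{eqn:cover}
	y^r=f(x),
\end{equation}
whose dimension is one greater. The result depends on the choice of $f$, and in
\cite{JLM} this is dealt with by a descent along a gerbe. For a finiteness
statement, however, any one choice will do, provided that the original
hypersurface can be recovered from \eqref{eqn:cover} up to finitely many
possibilities. We shall see that it can.

\subsection{Hypersurfaces}
The following is \cite[Conj.~1.1]{JLM}; it goes back to \cite{JL}.

\begin{conjecture}[Shafarevich conjecture in degree $r\geq2$ and dimension
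$n\geq1$]\label{conj}
	For every number field $K$ and every finite set $S$ of finite places of $K$,
	the smooth hypersurfaces of degree $r$ in $\PP^{n+1}_{\OO_{K,S}}$ form
	finitely many orbits under $\PGL_{n+2}(\OO_{K,S})$.
\end{conjecture}

\begin{theorem}[{\cite[Thm.~1.2]{JLM}}]\label{thm:hyp}
	Let $r\geq 2$ and $1\leq m\leq n$. Conjecture \ref{conj} in degree $r$ and
	dimension $n$ implies Conjecture \ref{conj} in degree $r$ and dimension $m$.
\end{theorem}

For quadrics the conjecture is known in all dimensions, and we quote this, as
does \cite{JLM}. The content of the theorem is the case $r\geq 3$. Here the
original proof combines Theorem \ref{thm:informal} below with a Chevalley--Weil
theorem and a twisting lemma for stacks, a computation in deformation theory, and
the separatedness of the stack of hypersurfaces. Our proof uses the symmetry of
second derivatives and the Smith normal form. It never extends the number field,
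and it gives an explicit bound (Proposition \ref{prop:count}).

Both of its lemmas have precedents. Lemma \ref{lem:hyperplanes} is a variant of
Harrison's theorem on unique decomposition of higher degree forms
\cite{Harrison}, and of Yoshihara's bound for the number of outer Galois points
\cite{Yoshihara}. Li and Tang \cite{LiTang} used Yoshihara's work to show that,
over an algebraically closed field of characteristic zero, \eqref{eqn:cover}
determines its smooth branch locus. Lemma \ref{lem:models} is the separatedness
mentioned above, which goes back to Mumford; our proof is Benoist's valuation
argument \cite[\S2]{Benoist}, cut down to the case of one equation.

\subsection{Stacks of cyclic covers}

\begin{theorem}[Informal version of Theorem \ref{thm:stacks}]\label{thm:informal}
	Consider cyclic covers of degree $r$ of smooth projective varieties, branched
	along ample divisors. The morphism of moduli stacks which remembers only the
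	variety and the divisor is proper and quasi-finite. It is \'etale where $r$
	is invertible.
\end{theorem}

Such a cover amounts to an $r$th root of an ample line bundle $L$. The difficulty
is to show that the roots are bounded in families and finite in number on each
fibre. In \cite[Lem.~3.22]{JLM} this is drawn from the theory of the Picard
scheme: its existence, the theorem that multiplication by $r$ on it is of finite
type, and the finiteness of $\Pic^\tau/\Pic^0$ and of $\Pic^0[r]$ (see
\cite[9.4.8, 9.6.27, 9.6.17]{Kleiman}).

We use none of these results. Every root $M$ is ample, so a short Frobenius
argument makes $M\otimes A$ globally generated for one fixed line bundle $A$. The
monomials of degree $r$ in generating sections of $M\otimes A$ are sections of the
\emph{fixed} bundle $L\otimes A^r$, and they satisfy the equations of a Veronese
variety. Thus one system of quadratic equations parametrises all the roots. This
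gives boundedness, and finiteness then follows easily.

The global generation statement is due to Keeler \cite{Keeler}, following Smith
\cite{Smith}; we prove it by the method of Musta\c{t}\u{a} and Schwede \cite{MS}.
Deducing boundedness from uniform global generation is a familiar strategy (see
\cite[\S1.4]{Lazarsfeld}). The logarithmic derivative in \S\ref{sec:finish} is
Cartier's (see \cite{Serre}), and the valuative and infinitesimal arguments there
are standard, with counterparts in \cite{JLM}.

\subsection*{Outline of the paper}
Theorem \ref{thm:informal} is made precise and proved in \S\ref{sec:stacks}.
Theorem \ref{thm:hyp} is proved in \S\ref{sec:hyp}, which is independent of
\S\ref{sec:stacks}. We do not revisit the applications of Theorem
\ref{thm:informal} to weighted surfaces and to double covers of abelian varieties
given in \cite{JLM}.

\begin{con}
A hypersurface of degree $r$ in $\PP^{n+1}_R$ is a relative effective Cartier
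divisor of degree $r$ on each fibre; if $R$ is a principal ideal domain, it is
defined by a single form. Two hypersurfaces are \emph{$R$-linearly isomorphic} if
they lie in the same $\PGL_{n+2}(R)$-orbit.

Powers of line bundles are tensor powers. For a locally free sheaf $\mathcal{E}$,
we write $\mathbb{V}^\circ(\mathcal{E})$ for the vector bundle with sheaf of
sections $\mathcal{E}$, with its zero section removed. A morphism of algebraic
stacks is quasi-finite if it is of finite type and its geometric fibres have
finitely many points, each with finite automorphism group.
\end{con}

\section{Stacks of roots and of cyclic covers}\label{sec:stacks}

Throughout this section $r$ is a positive integer.

\subsection{Definitions and statement}
Let $\Pol$ be the stack of pairs $(X\to B,L)$, where $X\to B$ is smooth and proper
with geometrically connected fibres and $L$ is a relatively ample line bundle. It
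is open in the stack of polarised proper schemes, so it is algebraic,
quasi-separated and locally of finite type over $\ZZ$
\cite[Tags 0D4X, 0DPU]{Stacks}.

An \emph{$r$th root} of $L$ is a line bundle $M$ with an isomorphism
$\varphi\colon M^r\to L$. An isomorphism $(M,\varphi)\to(M',\varphi')$ of roots is
an isomorphism $\theta\colon M\to M'$ with $\varphi'\circ\theta^r=\varphi$. The
next definition collects \cite[Defs.~3.6, 3.17, 3.20]{JLM}.

\begin{definition}
Let $B$ be a scheme, and let $\cY\subset\Pol_B$ be a locally closed substack with
universal object $(\pi\colon\mathcal{U}\to\cY,\cL)$.
\begin{enumerate}
	\item If $\pi_*\cL^r$ is locally free and commutes with base change, an open
	substack of $\mathbb{V}^\circ(\pi_*\cL^r)$ is a moduli stack of \emph{cyclic
	covers of degree $r$}.
	\item If $\pi_*\cL$ is locally free and commutes with base change, an open
	substack $\cX$ of $\mathbb{V}^\circ(\pi_*\cL)$ is a moduli stack of
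	\emph{divisorial pairs}. It is \emph{$r$-divisible} if the line bundle at each
	of its geometric points has an $r$th root.
	\item For $\cX$ as in (2), let $\cY_r$ be the stack of objects $(X,L)$ of $\cY$
	equipped with an $r$th root of $L$. The \emph{universal stack of cyclic covers}
	over $\cX$ is $\cX_r=\cX\times_{\cY}\cY_r$.
\end{enumerate}
\end{definition}

An object of $\cX_r$ thus consists of $X$, a line bundle $M$ and a section $s$ of
$M^r$. It stands for the cover of $X$ given by $y^r=s$ in the total space of $M$.

\begin{theorem}[{\cite[Thm.~3.21]{JLM}}]\label{thm:stacks}
For a moduli stack of divisorial pairs $\cX$ over a scheme $B$, the following
hold.
\begin{enumerate}
	\item $\cX_r$ is a moduli stack of cyclic covers of degree $r$.
	\item $\cX_r\to\cX$ is proper and quasi-finite.
	\item $\cX_r\to\cX$ is \'etale if $r$ is invertible on $B$.
	\item $\cX_r\to\cX$ is surjective if $\cX$ is $r$-divisible.
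\end{enumerate}
\end{theorem}

\begin{proof}
Consider the morphism
\[
	[r]\colon\Pol\to\Pol,\qquad (X,M)\mapsto(X,M^r).
\]
A root of a relatively ample line bundle is relatively ample, so $\cY_r$ is the
inverse image of $\cY$ under $[r]$. It is therefore locally closed in $\Pol_B$,
and the $r$th power of its universal line bundle is the pullback of $\cL$. Since
$\pi_*\cL$ commutes with base change, this gives (1). Part (4) is immediate from
the definitions. Finally, $\cX_r\to\cX$ is a base change of $[r]$, so (2) and (3)
follow from the next proposition.
\end{proof}

\begin{proposition}\label{prop:power}
	The morphism $[r]$ is proper and quasi-finite, and it is \'etale over
	$\ZZ[1/r]$.
\end{proposition}

The rest of this section proves the proposition. Given an object
$(\pi\colon X\to B,L)$ of $\Pol$, we write $\cR\to B$ for the corresponding base
change of $[r]$. It is a quasi-separated algebraic stack, locally of finite type
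over $B$, and $\cR(T)$ is the groupoid of $r$th roots of $L_T$ on $X_T$.

\subsection{Adjoint line bundles}
Let $X$ be a smooth variety of dimension $d$ over an algebraically closed field of
characteristic $p>0$. Let $F$ be its absolute Frobenius and let $q=p^e$. The $e$th
iterate of the Cartier operator on top forms is an additive map
$\tau\colon F^e_*\omega_X\to\omega_X$ such that
\begin{equation}\label{eqn:trace}
	\tau(f^q\eta)=f\,\tau(\eta),\qquad
	\tau\big((t_1\cdots t_d)^{q-1}dt\big)=dt.
\end{equation}
Here $t_1,\dots,t_d$ are any local parameters at a closed point and
$dt=dt_1\wedge\dots\wedge dt_d$; see \cite[\S1.3]{BK} or \cite[\S3]{MS}.

\begin{lemma}\label{lem:adjoint}
	Let $X$ be as above and projective. If $H$ is very ample and $M$ is ample, then
	$\omega_X\otimes H^d\otimes M$ is globally generated.
\end{lemma}

\begin{proof}
Let $x\in X$ be a closed point. Choose sections $h_0,\dots,h_d$ of $H$ such that
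$h_0(x)\neq0$ and the $t_i=h_i/h_0$, for $1\leq i\leq d$, are local parameters at
$x$. Choose $q=p^e$ so large that $\omega_X\otimes M^q$ has a section $s$ with
$s(x)\neq0$. By the projection formula, $\tau$ induces a map
\[
	\HH^0\big(X,\omega_X\otimes(H^d\otimes M)^q\big)\to
	\HH^0(X,\omega_X\otimes H^d\otimes M).
\]
Apply it to $s\,h_0^d\,(h_1\cdots h_d)^{q-1}$. In a trivialisation of
$H^d\otimes M$ near $x$ this section is $u\,(t_1\cdots t_d)^{q-1}dt$ with $u$ a
unit, and after scaling $s$ we have $u(x)=1$. Then
$(u-1)(t_1\cdots t_d)^{q-1}$ lies in the ideal $(t_1^q,\dots,t_d^q)$. By
\eqref{eqn:trace} the image of our section is congruent to $dt$ modulo
$(t_1,\dots,t_d)$, so it does not vanish at $x$.
\end{proof}

\subsection{Boundedness of roots}
Positive characteristic is enough for our purposes, because a non-empty algebraic
stack locally of finite type over $\ZZ$ has an $\Fpbar$-point for some prime $p$.

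\begin{lemma}\label{lem:bounded}
	If $B$ is affine and of finite type over $\ZZ$, then $\cR$ is quasi-compact.
\end{lemma}

\begin{proof}
We may assume that $\pi$ has constant relative dimension $d$. Let $H$ be a
relatively very ample power of $L$, and put
\[
	A=\omega_{X/B}\otimes H^d,\qquad N=L\otimes A^r.
\]
By Serre vanishing we can choose $H$ so that $N$ and $N^2$ have no higher direct
images. Then $\pi_*N$ and $\pi_*N^2$ are locally free and commute with base
change.

Let $W$ be the functor on $B$-schemes of tuples $(u_\alpha)$ of sections of $N$,
indexed by the exponents $\alpha$ of the monomials of degree $r$ in $d+1$
variables, which have no common zero and satisfy
\begin{equation}\label{eqn:veronese}
	u_\alpha u_\beta=u_\gamma u_\delta\qquad
	\text{whenever }\alpha+\beta=\gamma+\delta.
\end{equation}
The first condition is open, as $\pi$ is proper. The second is closed, being the
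vanishing of sections of $\pi_*N^2$. So $W$ is a locally closed subscheme of a
vector bundle over $B$, and is quasi-compact.

The equations \eqref{eqn:veronese} define the $r$th Veronese embedding of
$\PP^d_\ZZ$. Hence the universal tuple gives a morphism $g\colon X_W\to\PP^d$ and
an isomorphism $g^*\OO(r)\cong N_W$. This makes $g^*\OO(1)\otimes A^{-1}$ an $r$th
root of $L_W$, and so defines a morphism $W\to\cR$.

Every $\Fpbar$-point $(M,\varphi)$ of $\cR$ lifts to $W$. Indeed, $M$ is ample, so
$M\otimes A$ is globally generated by Lemma \ref{lem:adjoint}. As the fibre has
dimension $d$, it is generated by $d+1$ general sections $s_0,\dots,s_d$. The
monomials $u_\alpha=s^\alpha$, viewed through $\varphi$ as sections of $N$, give
the lift.

Now choose a quasi-compact open substack of $\cR$ containing the image of $W$. Its
complement has no $\Fpbar$-point for any $p$, and is therefore empty.
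\end{proof}

\subsection{Proof of Proposition \ref{prop:power}}\label{sec:finish}
Properness and \'etaleness can be checked on smooth charts of $\Pol$. So in the
first two steps we take $B$ affine and of finite type over $\ZZ$. By Lemma
\ref{lem:bounded}, the morphism $\cR\to B$ is then of finite type.

\medskip\noindent\emph{Step 1: properness.}
Let $V$ be a discrete valuation ring over $B$, with uniformiser $t$ and fraction
field $K$. By the valuative criteria \cite[Tag 0CQL]{Stacks}, it suffices to show
that $\cR(V)\to\cR(K)$ is fully faithful, and that each object of $\cR(K)$ extends
once $V$ is replaced by a discrete valuation ring dominating it. The scheme $X_V$
is regular, and its special fibre is the prime divisor $\divi(t)$.

Let $\theta$ be an isomorphism between the generic fibres of two roots on $X_V$.
Its $r$th power extends to an isomorphism, so $r\divi(\theta)=0$. Thus $\theta$
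extends uniquely to an isomorphism of roots. Next let $(M,\varphi)$ be a root on
$X_K$. By regularity $M$ extends to a line bundle on $X_V$, and then
$\divi(\varphi)=j\divi(t)$ for some $j\in\ZZ$. So $(M,t^{-j}\varphi)$ is a root on
$X_V$. After passing to $V[t^{1/r}]$, multiplication by $t^{j/r}$ identifies
$(M,\varphi)$ with its generic fibre.

\medskip\noindent\emph{Step 2: \'etaleness.}
Suppose that $r$ is invertible on $B$, and let $T_0\subset T$ be a square-zero
thickening of $B$-schemes. By the infinitesimal criterion \cite[Cor.~B.9]{Rydh},
it suffices to show that $\cR(T)\to\cR(T_0)$ is an equivalence. Roots and their
isomorphisms glue, so this can be checked locally on the common topological space
of $X_T$ and $X_{T_0}$. Locally $L$ is trivial, a root has the form $(\OO,a)$ for a
unit $a$, and an isomorphism $(\OO,a)\to(\OO,a')$ is a solution of $\theta^r=a/a'$.
Units lift, and solutions of this equation lift uniquely because $r$ is
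invertible.

\medskip\noindent\emph{Step 3: quasi-finiteness.}
Now let $B=\Spec k$ with $k$ algebraically closed. Every root has automorphism
group $\mu_r$. Given $M$, the map $\varphi$ is unique up to
$k^\times=(k^\times)^r$, so the isomorphism classes of roots are the solutions of
$M^r\cong L$ in $\Pic X$. We must show that there are finitely many. By extracting
roots successively, we may assume that $r$ is prime. If $r$ is invertible in $k$,
then $\cR$ is \'etale and of finite type over $k$, and we are done.

Suppose then that $r=p$ is the characteristic of $k$, and that a root exists.
Dividing by it identifies $\cR$ with the stack of $p$th roots of $\OO_X$. Let
$(M,\varphi)$ be such a root on $X_T$, and let $m$ be a local generator of $M$. The
unit $f=\varphi(m^p)$ is well defined up to the $p$th power of a unit, so the forms
$df/f$ glue to a section of $\Omega^1_{X_T/T}$. This defines a morphism $\delta$
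from $\cR$ to the affine space $\HH^0(X,\Omega^1_X)$, taking tensor products to
sums. Since $\cR$ is proper, the image of $\delta$ is finite.

It remains to see that a root over $k$ with $\delta(M,\varphi)=0$ is trivial. In
this case $df=0$, so $f$ is a $p$th power, and locally we may choose $m$ with
$\varphi(m^p)=1$. Such an $m$ is unique because $X$ is reduced. These local
generators therefore glue to a trivialisation. \qed

\section{Cyclic covers as hypersurfaces}\label{sec:hyp}

In this section we prove Theorem \ref{thm:hyp}, working directly with equations.

\subsection{Branch hyperplanes}
Let $K$ be a field of characteristic zero, and let $Y\subset\PP^{n+1}_K$ be defined
by a form $G$ of degree $r$. Write $\partial_v$ for the derivative in the direction
$v\in K^{n+2}$.

\begin{definition}
	A hyperplane $\ell=0$ in $\PP^{n+1}_K$ is a \emph{branch hyperplane} of $Y$ if
	there is a $v\in K^{n+2}$ with $\ell(v)\neq0$ and $\partial_vG=\ell^{r-1}$.
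\end{definition}

A rescaling of $G$ or $\ell$ is absorbed by rescaling $v$, so linear isomorphisms
take branch hyperplanes to branch hyperplanes. For the hypersurface
\eqref{eqn:cover}, the hyperplane $y=0$ is one.

\begin{lemma}\label{lem:hyperplanes}
	If $r\geq3$, then $Y$ has at most $n+2$ branch hyperplanes.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_k$ define distinct branch hyperplanes, with vectors
$v_1,\dots,v_k$. The identity
$\partial_{v_j}\partial_{v_i}G=\partial_{v_i}\partial_{v_j}G$ gives
\[
	\ell_i(v_j)\,\ell_i^{r-2}=\ell_j(v_i)\,\ell_j^{r-2}.
\]
For $i\neq j$ the forms $\ell_i^{r-2}$ and $\ell_j^{r-2}$ are not proportional, as
$r\geq3$, and so $\ell_i(v_j)=0$. Since $\ell_i(v_i)\neq0$, the $\ell_i$ are
linearly independent.
\end{proof}

\subsection{Uniqueness of smooth models}

\begin{lemma}\label{lem:models}
	Let $R$ be a Dedekind domain with fraction field $K$, and let
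	$X,X'\subset\PP^n_R$ be smooth hypersurfaces of degree $r\geq3$. If
	$\gamma\in\PGL_{n+1}(K)$ takes $X'_K$ to $X_K$, then $\gamma$ lies in
	$\PGL_{n+1}(R)$ and takes $X'$ to $X$.
\end{lemma}

\begin{proof}
By flatness $X$ and $X'$ are the closures of their generic fibres, so it is enough
to show that $\gamma\in\PGL_{n+1}(R)$. As $\PGL_{n+1}$ is affine and $R$ is the
intersection of its localisations, we may assume that $R$ is a discrete valuation
ring, with uniformiser $t$ and valuation $\nu$. By the Smith normal form, after
changing coordinates over $R$ on the source and on the target, we have
\[
	\gamma=\mathrm{diag}(t^{a_0},\dots,t^{a_n}),\qquad 0=a_0\leq\dots\leq a_n.
\]
Let $f$ and $g$ be forms over $R$ defining $X$ and $X'$. Then
\[
	f(t^{a_0}x_0,\dots,t^{a_n}x_n)=c\,g(x_0,\dots,x_n)
	\qquad\text{for some }c\in K^\times.
\]
Some monomial $x_0^{r-1}x_i$ has a unit coefficient in $f$, for otherwise
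$(1:0:\dots:0)$ would be a singular point of the special fibre of $X$. Comparing
the coefficients of this monomial gives $\nu(c)\leq a_i\leq a_n$. Likewise some
monomial $x_n^{r-1}x_j$ has a unit coefficient in $g$, which gives
$\nu(c)\geq(r-1)a_n$. As $r\geq3$, it follows that $a_n=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}
Let $h_{r,n}(R)$ be the number, possibly infinite, of $R$-linear isomorphism
classes of smooth hypersurfaces of degree $r$ in $\PP^{n+1}_R$. Let $K$ be a number
field and $S$ a finite set of finite places. Since the class group is finite, there
is a finite set $S'\supset S$ such that $\OO_{K,S'}$ is a principal ideal domain in
which $r$ is invertible.

\begin{proposition}\label{prop:count}
	For $r\geq3$, $n\geq2$ and any such $S'$, we have
	\[
		h_{r,n-1}(\OO_{K,S})\leq(n+2)\,h_{r,n}(\OO_{K,S'}).
	\]
\end{proposition}

\begin{proof}
We may assume that $h=h_{r,n}(\OO_{K,S'})$ is finite; let $Y_1,\dots,Y_h$ represent
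the classes which it counts. Let $X\subset\PP^n_{\OO_{K,S}}$ be a smooth
hypersurface of degree $r$. Choose any form $f$ defining $X$ over $\OO_{K,S'}$, and
let $Y\subset\PP^{n+1}_{\OO_{K,S'}}$ be given by $y^r=f(x)$. Then $Y$ is smooth: at
a singular point of a geometric fibre we would have $ry^{r-1}=0$, hence $y=0$, and
$x$ would be a singular point of the corresponding fibre of $X$.

So some linear isomorphism takes $Y$ to one of the $Y_i$. Now $X_K$ is the section
of $Y_K$ by the branch hyperplane $y=0$. It is therefore $K$-linearly isomorphic to
the section of $Y_{i,K}$ by one of its branch hyperplanes. By Lemma
\ref{lem:hyperplanes}, this leaves at most $(n+2)h$ possibilities for the
$K$-linear isomorphism class of $X_K$. By Lemma \ref{lem:models}, that class
determines the $\OO_{K,S}$-linear isomorphism class of $X$.
\end{proof}

For $r\geq3$, Theorem \ref{thm:hyp} follows from Proposition \ref{prop:count} by
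descending induction on the dimension. For $r=2$ there is nothing to deduce, since
Conjecture \ref{conj} holds for quadrics of every dimension
\cite[Prop.~5.1]{JL}. \qed

\end{document}
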